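\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Anomalous Hall effect beyond spin-dependent lifetimes:\\ an exact mapping between disordered Dirac metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Impurities that scatter the two spin components of a Dirac electron differently produce an anomalous Hall effect. The effect has been attributed to the spin-dependent lifetimes of a non-Hermitian effective Hamiltonian. We derive a relation that holds at any disorder strength: a local substitution of the two spin-resolved potentials preserves the longitudinal conductivity and adds exactly $e^2/h$ to the Hall conductivity. With the usual dc limit of the Kubo formula, iteration gives disorder ensembles on a single Dirac cone, without net magnetization, whose Hall conductivity is any prescribed multiple of $e^2/2h$. For weak isotropic disorder, we also sum all leading diagrams in closed form, including the crossed ones. The potential and magnetic parts may have arbitrary ranges and correlations. The two results are obtained independently and agree. The closed form shows that the lifetimes determine neither the sign nor the size of the Hall conductivity.
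\end{abstract}

\maketitle

\textit{Introduction}.
Averaging over impurities replaces the Hamiltonian of a metal by a non-Hermitian one, whose anti-Hermitian part describes the decay of Bloch waves. It is natural to ask how much of the transport this effective Hamiltonian controls. Isobe and Nagaosa studied a two-dimensional Dirac cone with pointlike impurities that carry both a charge and a perpendicular moment \cite{IN}. From the noncrossing diagrams they obtained a Hall conductivity proportional to $(\tau_\up-\tau_\dn)/(\tau_\up+\tau_\dn)$, where $\tau_{\up,\dn}$ are the lifetimes of the two spin components. It survives without a uniform magnetization.

The noncrossing theory \cite{Sinitsyn} is known to be incomplete, because diagrams with two crossed impurity lines contribute at the same order \cite{Ado1}. The full leading order is known for a scalar potential of any range \cite{Ado2} and for correlated potential and magnetic disorder of zero range \cite{Keser}. Recent work has recast the crossed terms in kinetic form \cite{Wang26} and examined them in lattice and semimetal models \cite{Brouwer,Bi}. These calculations expand in the disorder strength. The closest nonperturbative result we know is that of Kumar, Mulligan, and Raghu \cite{KMR}. They used supersymmetry to relate the two Pauli Hamiltonians in a random magnetic field and obtained the value $-e^2/2h$ for composite fermions; see also Ref.~\cite{WCHS}.

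Here we go beyond these results in two ways. First, we find an exact relation between the conductivity tensors of two spin-dependent disorder ensembles, with no restriction on strength, range, or statistics other than smoothness and one sign condition. It yields exactly known Hall conductivities of any size. Second, we obtain the complete weak-disorder Hall conductivity when the potential and magnetic parts have independent spectra. This formula contains the result of Ref.~\cite{Ado2} and the charge--mass result of Ref.~\cite{Keser}, and it settles how far the lifetimes constrain the Hall effect.

\textit{Model}.
We set $\hbar=v=1$, measure conductivities in $e^2/h$, and consider
\begin{equation}
H=\bm\sigma\cdot(-i\nabla-\bm A)+m\sigma_z+\diag[u_\up(\bm r),u_\dn(\bm r)].
\end{equation}
The random fields are statistically homogeneous, and $B=\partial_xA_y-\partial_yA_x$. The model of Ref.~\cite{IN} has $\bm A=0$, $u_\up=\eta_{11}V$, and $u_\dn=\eta_{22}V$. At the Fermi energy $\epsilon$, we write
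\begin{equation}
K=\epsilon-H=\begin{pmatrix}a&-\Pi^\dagger\\-\Pi&b\end{pmatrix},\qquad
\begin{aligned}a&=\epsilon-m-u_\up,\\ b&=\epsilon+m-u_\dn,\end{aligned}
\end{equation}
with $\Pi=-i(\partial_x+i\partial_y)-(A_x+iA_y)$.

The zero-temperature conductivity is given by the Kubo--St\v{r}eda formula \cite{Streda},
\begin{equation}
\sigma_{ij}=\tfrac12\Tr[\sigma_i\,\delta G\,\sigma_jG^{\rm A}-\sigma_iG^{\rm R}\sigma_j\,\delta G]
+2\pi\varepsilon_{ij}\frac{\partial n}{\partial B_0}.
\label{eq:kubo}
\end{equation}
Here $i,j\in\{x,y\}$, $\delta G=G^{\rm R}-G^{\rm A}$, and $\Tr$ is the disorder-averaged trace per unit area. The density $n$ responds to a uniform probe field $B_0$. We define $\sigma_{\rm H}=(\sigma_{xy}-\sigma_{yx})/2$. As in Ref.~\cite{IN}, a gapped cone has $\sigma_{\rm H}=-\frac12\sgn m$.

The Green's functions are $G^{\rm R/A}=(K\pm i\lambda w)^{-1}$, where the absorber $w(\bm r)$ is a nonzero, non-negative diagonal matrix. We adopt the usual prescription that the dc limit $\lambda\to0$ exists and does not depend on $w$. This is how the impurity diagram technique works: $\lambda w$ is added to a finite self-energy and otherwise acts only as an infrared cutoff. We do not prove the prescription independently for a metal, and we indicate where the exact results use it.

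\textit{Exact mapping}.
Let $a$, $b$, and $B$ be smooth and bounded, with bounded derivatives, and let $b$ be bounded below by a positive constant. For any constant $\kappa>0$, define a new ensemble, sample by sample, by
\begin{equation}
\tilde a=\frac{\kappa^2}{b},\qquad
\tilde b=\frac{b}{\kappa^2}\left(ab+\nabla^2\ln b+2B\right),
\label{eq:map}
\end{equation}
with the same $\bm A$. Our main result is
\begin{equation}
\tilde\sigma_{ij}=\sigma_{ij}+\varepsilon_{ij}.
\label{eq:shift}
\end{equation}
The symmetric part of the tensor is unchanged, and the Hall conductivity increases by one quantum. Equation~\eqref{eq:shift} is an identity at every finite $\lambda$, for the absorbers $w=\diag(1,0)$ and $\tilde w=\diag(0,b^2/\kappa^2)$. In the dc limit it therefore relates the two physical conductivities.

The substitution \eqref{eq:map} is the classical Laplace transformation \cite{NV}, whose two-component form is familiar from the Davey--Stewartson and Toda equations \cite{LSY,Yurov}. The new statement is its action on transport. The shift resembles Landau-level addition \cite{KLZ}, but it is produced by changing the disorder at fixed magnetic field.

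The proof has three steps, detailed in Sec.~S1 of the Supplemental Material (SM). We choose units with $\kappa=1$. Eliminating spin down from $K$ and spin up from $\tilde K$ leaves the scalar operators $L=a-\Pi^\dagger b^{-1}\Pi$ and $\tilde L=\tilde b-\Pi b\Pi^\dagger$. They obey
\begin{equation}
\tilde L=bLb .
\label{eq:congr}
\end{equation}
Next, the Fermi-surface terms of the two problems differ only by contact terms from the eliminated components. The difference is $4\pi\nu\,\varepsilon_{ij}$, where $\nu$ is the density of states of $L$ weighted by $1/b$. Finally, the probe field spoils Eq.~\eqref{eq:congr} by $-2B_0b$, and the two eliminations refer to insulators of opposite mass. The Fermi-sea terms then differ by $(1-4\pi\nu)\varepsilon_{ij}$. The unknown quantity $\nu$ cancels in the sum.

For $\bm A=0$ and $\kappa=k_F=\sqrt{\epsilon^2-m^2}$, the mapping leaves the clean Hamiltonian unchanged and acts only on the disorder. If the disorder occupies a bounded region, the exact scattering amplitude through an angle $\varphi$ is multiplied by $e^{-i\varphi}$. All differential cross sections stay the same, while every impact parameter is displaced by $1/k_F$.

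\textit{Exact Hall conductivities}.
Take $\bm A=0$ from now on. Time reversal exchanges $a$ and $b$ and reverses $\sigma_{\rm H}$, which provides two starting points. Scalar disorder, $a=b=\epsilon-V$, has $\sigma_{\rm H}=0$. For $a=\epsilon-V$ and $b=\kappa=\epsilon$, the mapping itself exchanges $a$ and $b$. Hence $-\sigma_{\rm H}=\sigma_{\rm H}+1$, or $\sigma_{\rm H}=-1/2$, a value found at leading order in Ref.~\cite{Keser}.

Applying Eq.~\eqref{eq:map} $N$ times to these ensembles gives
\begin{equation}
\sigma_{\rm H}=N\quad\text{and}\quad \sigma_{\rm H}=N-\tfrac12,
\label{eq:values}
\end{equation}
respectively, with $\sigma_{xx}$ equal to that of the starting ensemble. Time reversal supplies the negative values. Here the dc prescription is used, because the absorber changes between steps. For example, any smooth potential with $\sup V<\epsilon$ generates
\begin{equation}
\begin{aligned}
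\tilde a&=\epsilon^2/(\epsilon-V),\\
\tilde b&=\epsilon^{-2}(\epsilon-V)\left[(\epsilon-V)^2+\nabla^2\ln(\epsilon-V)\right],
\end{aligned}
\end{equation}
which has $\sigma_{\rm H}=1$.

For any given $N$, the sign condition holds at every step if $V$ is weak enough. It also holds for any amplitude with $\sup V<\epsilon$ if $V$ varies slowly enough (Sec.~S1). In both cases $\kappa$ can be chosen in the last step so that $\tilde a$ and $\tilde b$ have equal means. The resulting model is a massless cone with zero-mean disorder and no net magnetization.

\textit{Weak disorder of arbitrary range}.
We now turn to generic isotropic disorder at $|\epsilon|>|m|$. Define the dimensionless fields $f_\up=u_\up/(\epsilon-m)$ and $f_\dn=u_\dn/(\epsilon+m)$, and measure lengths in $1/k_F$. Their means vanish. Their smooth spectra $S_{\up\up}$, $S_{\dn\dn}$, and $S_{\up\dn}$ are of order $\alpha\ll1$, and their $p$th cumulants are $O(\alpha^{p-1})$. Gaussian disorder is a special case.

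At the momentum transfer $q=2\sin(\varphi/2)$, we form
\begin{subequations}
\label{eq:WC}
\begin{align}
W(\varphi)&=\tfrac14(S_{\up\up}+S_{\dn\dn}+2S_{\up\dn}\cos\varphi),\\
C(\varphi)&=\tfrac14(S_{\up\up}e^{i\varphi}+S_{\dn\dn}e^{-i\varphi}+2S_{\up\dn}).
\end{align}
\end{subequations}
The function $W$ is the Born scattering probability. The function $C$ correlates the amplitudes for $\bm k\to\bm k'$ and $-\bm k\to-\bm k'$, so it is the vertex in the Cooper channel. We expand $W=\sum_nW_ne^{in\varphi}$ and $C=\sum_nc_ne^{in\varphi}$, where the coefficients are real, and put $\Omega=W_0-W_1$.

To leading order, $\sigma_{xx}=1/(2\Omega)$. The sum of the noncrossing, crossed, and third-cumulant diagrams is (Sec.~S2)
\begin{multline}
\sigma_{\rm H}=\frac{\sgn\epsilon}{2\Omega^2}\Big[\sum_{n\ne0}(-1)^n\sgn(n)\,c_n(c_n-2W_1)\\
+\tfrac13\langle\Delta\im\mathcal M\rangle\Big].
\label{eq:closed}
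\end{multline}
The last term is the skew scattering from the third cumulant and vanishes for Gaussian disorder. In it, $\mathcal M$ is the third cumulant of the product of Born amplitudes around three Fermi momenta with directions $\theta_{1,2,3}$. The weight is $\Delta=\sin(\theta_1-\theta_2)+\text{cyclic}$, and $\langle\cdot\rangle$ denotes an angular average.

Equation~\eqref{eq:closed} is derived with the ordinary regularization and without the mapping, so the two results test each other. At weak disorder the mapping sends $c_n\to c_{n+2}$ and generates a third cumulant. Each change depends on the spectra. We show in Sec.~S4 that together they raise Eq.~\eqref{eq:closed} by exactly one, for all spectra.

\textit{Spin-dependent lifetimes}.
Let $m=0$ and $\epsilon>0$, and take Gaussian disorder. As in Ref.~\cite{IN}, write $1/(2\tau_{\up,\dn})=\Gamma\pm\gamma$. Suppose first that the three spectra have a common shape,
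\begin{equation}
S_{\up\up},\,S_{\dn\dn}=(1\pm\gamma/\Gamma)S,\qquad S_{\up\dn}=\chi S,
\label{eq:common}
\end{equation}
with $S=s_0+2\sum_{n\ge1}s_n\cos n\varphi$. For the impurities of Ref.~\cite{IN}, $\chi=2\eta_{11}\eta_{22}/(\eta_{11}^2+\eta_{22}^2)$. Equation~\eqref{eq:closed} becomes
\begin{gather}
\sigma_{\rm H}=-\frac{2\gamma}{\Gamma}\,
\frac{(s_0-s_1)^2-\chi Q}{[2(s_0-s_1)-\chi(s_0-2s_1+s_2)]^2},\label{eq:life}\\
Q=(s_0-s_1)(s_0+s_2)-2s_0s_1-4\sum_{n\ge1}(-1)^ns_ns_{n+1}.\nonumber
\end{gather}
For uncorrelated spin channels, $\chi=0$, we get $\sigma_{\rm H}=-\gamma/(2\Gamma)$ for every range. In this case the lifetimes give the complete leading order.

The situation is different for $\chi\neq0$. Consider spectra with $s_1=s_2=0$. They share with white noise the anti-Hermitian self-energy on the Fermi circle, the value of $\sigma_{xx}$, and the noncrossing Hall conductivity. Nevertheless,
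\begin{equation}
\sigma_{\rm H}=-\frac{\gamma}{2\Gamma(1-\chi/2)^2}\,(1-\chi+4\chi R),
\label{eq:R}
\end{equation}
where $R=\sum_{n\ge3}(-1)^ns_ns_{n+1}/s_0^2$. The prefactor is the result of Ref.~\cite{IN}, and $R=0$ gives that of Ref.~\cite{Keser}. We show in Sec.~S3 that $R$ takes every real value on positive spectra. Thus, for $\gamma\chi\ne0$, the leading Hall conductivity takes every real value at fixed $\tau_\up$, $\tau_\dn$, and $\sigma_{xx}$.

Large values arise when the spectrum is peaked near $q=\sqrt2k_F$. Two successive right-angle deflections then bring the virtual state of the crossed diagrams onto the Fermi circle. The corresponding singular kernel already appears in the scalar calculation of Ref.~\cite{Ado2}.

Unequal lifetimes are not necessary either. Let $S_{\up\up},S_{\dn\dn}=s_0(\frac{10}{9}\pm\frac23\cos\varphi)$ and $S_{\up\dn}=\frac89s_0$, which is a valid covariance. Then $\tau_\up=\tau_\dn$, while Eq.~\eqref{eq:closed} gives $\sigma_{\rm H}=-1/3$.

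\textit{Discussions}.
The lifetimes involve only the angular averages of $S_{\up\up}$ and $S_{\dn\dn}$. The Hall conductivity depends on all harmonics of the Cooper vertex, including its phase. The exact mapping winds this phase twice and leaves the scattering probabilities intact.

The mapping also transfers what is known about localization. The integer family in Eq.~\eqref{eq:values} has the $\sigma_{xx}$ of a massless cone with scalar disorder, which is found numerically to remain metallic \cite{Bardarson,Nomura}. These ensembles are then metals with an integer Hall conductivity. The half-integer family has the $\sigma_{xx}$ of a spinless particle in a random potential, which localizes according to scaling theory \cite{AALR}. On that basis, arbitrarily weak disorder can turn one massless cone into a quantum Hall insulator with any half-integer $\sigma_{\rm H}$.

These ensembles are tuned to a given Fermi energy, and we have not studied their stability under detuning. Equation~\eqref{eq:closed} needs no tuning. It is limited to isotropic disorder with perpendicular moments, at scales where localization corrections are small.

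\onecolumngrid
\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\def\thesection{S\arabic{section}}
\def\theequation{S\arabic{equation}}

\begin{center}{\bf\large Supplemental Material}\end{center}

Section~S1 proves the exact mapping. Sections~S2 and S3 derive the weak-disorder formula and its consequences, and Sec.~S4 checks the two results against each other.

\section{Exact mapping}

\subsection{Operator identity}

We set $\kappa=1$. For a function $f$, write $f_+=[\Pi,f]=-i(\partial_x+i\partial_y)f$. We need
\begin{equation}
b^{-1}\Pi b=\Pi+(\ln b)_+,\qquad [\Pi^\dagger,(\ln b)_+]=-\nabla^2\ln b,\qquad \Pi^\dagger\Pi=\Pi\Pi^\dagger-2B .
\end{equation}
These relations give
\begin{equation}
b\,\Pi^\dagger b^{-1}\Pi\,b=b\,[\Pi+(\ln b)_+]\Pi^\dagger-b(\nabla^2\ln b+2B)=\Pi b\Pi^\dagger-b(\nabla^2\ln b+2B).
\end{equation}
Hence $bLb=\tilde b-\Pi b\Pi^\dagger=\tilde L$. The absorbers of the main text change $L$ to $L\pm i\lambda$ and $\tilde L$ to $\tilde L\pm i\lambda b^2$, so they preserve this relation. The probe field is added to $\Pi$ at fixed $\tilde a$ and $\tilde b$, and the same calculation then gives
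\begin{equation}
\tilde L(B_0)=b\,[L(B_0)-2B_0/b]\,b .
\label{S:probe}
\end{equation}

\subsection{Fermi-surface term}

Let $P_{\up,\dn}$ be the spin projectors, $g^{\rm R/A}=(L\pm i\lambda)^{-1}$, and $\delta g=g^{\rm R}-g^{\rm A}$. Block inversion yields
\begin{equation}
G^{\rm R/A}=Tg^{\rm R/A}T^\dagger+b^{-1}P_\dn,\qquad T=\begin{pmatrix}1\\ b^{-1}\Pi\end{pmatrix},\qquad \delta G=T\,\delta g\,T^\dagger .
\end{equation}
From $i[\Pi,x]=1$ and $i[\Pi,y]=i$ we find $T^\dagger\sigma_iT=-i[L,r_i]\equiv v_i$. We also have $\sigma_jP_\dn\sigma_i-\sigma_iP_\dn\sigma_j=-2i\varepsilon_{ij}P_\up$ and $T^\dagger P_\up T=1$. The first term of Eq.~\eqref{eq:kubo} is therefore
\begin{gather}
\sigma^{\rm I}_{ij}=\mathcal I_{ij}[L]-2\pi\nu\,\varepsilon_{ij},\\
\mathcal I_{ij}[L]=\tfrac12\Tr[v_i\,\delta g\,v_jg^{\rm A}-v_ig^{\rm R}v_j\,\delta g],\qquad
\nu=\frac{i}{2\pi}\Tr[b^{-1}\delta g].
\end{gather}
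All of these traces converge in the ultraviolet, since $\delta g\sim k^{-4}$.

For $\tilde K$ we eliminate the upper component. The contact term is $\tilde a^{-1}P_\up=bP_\up$, and $\sigma_jP_\up\sigma_i-\sigma_iP_\up\sigma_j=+2i\varepsilon_{ij}P_\dn$. Equation~\eqref{eq:congr} implies $\tilde g=b^{-1}gb^{-1}$ and $\tilde v_i=bv_ib$. Cyclicity of the trace then gives $\mathcal I_{ij}[\tilde L]=\mathcal I_{ij}[L]$ and $\Tr[b\,\delta\tilde g]=\Tr[b^{-1}\delta g]$. Thus
\begin{equation}
\tilde\sigma^{\rm I}_{ij}=\mathcal I_{ij}[L]+2\pi\nu\,\varepsilon_{ij},\qquad
\tilde\sigma^{\rm I}_{ij}-\sigma^{\rm I}_{ij}=4\pi\nu\,\varepsilon_{ij}.
\label{S:surface}
\end{equation}

\subsection{Fermi-sea term}

A change of the potentials changes the density by $dn=-\pi^{-1}\im\Tr[G^{\rm R}dK]$. We lower $a$ to $a-\zeta$ and let $\zeta$ run from $0$ to $\infty$. Along this path $G^{\rm R}_{\up\up}=(L-\zeta+i\lambda)^{-1}$. Up to a term independent of $B_0$, integration gives
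\begin{equation}
n=n_\infty+\mathcal N[L+i\lambda],\qquad \mathcal N[X]=-\pi^{-1}\im\Tr\ln(-X).
\end{equation}
For $\lambda\to0$, $\mathcal N$ counts the positive eigenvalues of $L$ per unit area.

The density $n_\infty$ belongs to a system with $a<0<b$ everywhere. Such a system is gapped at the Fermi energy, because
\begin{equation}
\re\langle\sigma_z\psi|K\psi\rangle=\int d^2r\,(a|\psi_\up|^2-b|\psi_\dn|^2)\le-\text{const}\times\|\psi\|^2 .
\end{equation}
The gap stays open along the straight path to uniform $a$ and $b$ with $\bm A=0$, which is a gapped cone with $m>0$. Therefore $2\pi\,\partial n_\infty/\partial B_0=-1/2$.

For $\tilde K$ we lower $\tilde b$ instead and end with $\tilde b<0<\tilde a$. This is a cone with $m<0$, which contributes $+1/2$. The Fermi-sea terms are thus
\begin{equation}
\sigma^{\rm II}=-\tfrac12+2\pi\,\partial_{B_0}\mathcal N[L+i\lambda],\qquad
\tilde\sigma^{\rm II}=\tfrac12+2\pi\,\partial_{B_0}\mathcal N[\tilde L+i\lambda b^2].
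\end{equation}
Multiplying $X$ by $b$ on both sides adds only the real quantity $2\Tr\ln b$ to $\Tr\ln(-X)$. At $\lambda\to0$ this invariance is Sylvester's law of inertia. Equation~\eqref{S:probe} therefore gives $\partial_{B_0}\mathcal N[\tilde L+i\lambda b^2]=\partial_{B_0}\mathcal N[L+i\lambda]-2\nu$, so that
\begin{equation}
\tilde\sigma^{\rm II}-\sigma^{\rm II}=1-4\pi\nu .
\end{equation}
Adding Eq.~\eqref{S:surface} proves Eq.~\eqref{eq:shift}.

\subsection{Iteration and scattering amplitudes}

Let $\bm A=0$, and let $h_j=a_jb_j$ after $j$ steps. The mapping reads
\begin{equation}
h_{j+1}=h_j+\nabla^2\ln b_j,\qquad b_{j+1}=b_jh_{j+1}/\kappa^2 .
\end{equation}
Take $V=V_0(\bm r/\xi)$, where $V_0$ and each of its derivatives are bounded uniformly over the ensemble and $\sup V_0<\epsilon$. Then $h_0$ and $b_0$ have positive lower bounds. Every Laplacian carries a factor $\xi^{-2}$, so induction gives $h_j=h_0+O(\xi^{-2})$, and likewise for the derivatives with respect to $\bm r/\xi$. For large enough $\xi$, all $b_j$ with $j\le N$ thus have positive lower bounds. The same holds at fixed $\xi$ for small enough amplitude, since then $h_j\to\epsilon^2$. In the last step, the means of $\tilde a$ and $\tilde b$ are positive and scale as $\kappa^2$ and $\kappa^{-2}$, so one value of $\kappa$ makes them equal.

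If $K\psi=0$, Eq.~\eqref{eq:congr} shows that $\tilde\psi_\dn=\kappa\psi_\up/b$ and $\tilde\psi_\up=\Pi^\dagger\tilde\psi_\dn/\tilde a$ solve $\tilde K\tilde\psi=0$. In a clean region with $\kappa=k_F$, a wave traveling in the direction $\theta$ has the spinor $(\sqrt b\,e^{-i\theta/2},\sqrt a\,e^{i\theta/2})^T$. The map multiplies this spinor by $e^{-i\theta}$. The amplitude for scattering from $\theta_2$ to $\theta_1$ therefore acquires the factor $e^{-i(\theta_1-\theta_2)}$.

\section{Conductivity at weak disorder}

\subsection{Setup}

Take $\epsilon>|m|$. The other sign follows from $K\to-\sigma_zK\sigma_z$, which exchanges retarded and advanced functions and reverses $\sigma_{\rm H}$. Following Ref.~\cite{Keser}, we multiply $K$ on both sides by $\diag(c,1/c)$ with $c^4=(\epsilon+m)/(\epsilon-m)$. This leaves $\sigma_x$ and $\sigma_y$ unchanged and gives, in units with $k_F=1$,
\begin{equation}
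K=1-\bm\sigma\cdot\bm k-\hat f,\qquad \hat f=\diag(f_\up,f_\dn)=f_0+f_z\sigma_z .
\end{equation}
The spectra of $f_0$ and $f_z$ satisfy $S_{\up\up},S_{\dn\dn}=S_{00}+S_{zz}\pm2S_{0z}$ and $S_{\up\dn}=S_{00}-S_{zz}$. With $t=\sin^2(\varphi/2)$,
\begin{equation}
W=(1-t)S_{00}+tS_{zz},\qquad C=(1-t)S_{00}-tS_{zz}+iS_{0z}\sin\varphi .
\end{equation}
The states on the Fermi circle are $|\theta\rangle=(e^{-i\theta/2},e^{i\theta/2})^T/\sqrt2$. For $\varphi=\theta_1-\theta_2$, the Born amplitude is
\begin{equation}
U_{12}=\tfrac12(f_\up e^{i\varphi/2}+f_\dn e^{-i\varphi/2}),
\end{equation}
where the fields are taken at $\bm q=\bm k_1-\bm k_2$. We define $\mathcal M=\overline{U_{12}U_{23}U_{31}}$ per unit area, with the overline denoting the disorder average.

We use the diagram classification of Refs.~\cite{Ado1,Ado2}. At order $\alpha^0$, the Gaussian part of $\sigma_{\rm H}$ consists of the noncrossing ladder and the X and $\Psi$ diagrams with one crossed pair of lines. The Fermi-sea term and the Hermitian part of the self-energy give higher-order corrections. This counting rests on phase space and does not involve the spin structure of the disorder. A third cumulant of order $\alpha^2$ counts as two lines and enters once. Higher cumulants do not enter.

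\subsection{Noncrossing diagrams}

In this subsection $G^{\rm R}=(1-\bm\sigma\cdot\bm k+i\hat\Gamma)^{-1}$ is the averaged Green's function. On the Fermi circle,
\begin{equation}
\hat\Gamma=\tfrac12\langle\mathcal D\rangle_{\theta'},\qquad
\mathcal D=\overline{\hat f|\theta'\rangle\langle\theta'|\hat f}=\tfrac12\big[S_{00}+S_{zz}+2S_{0z}\sigma_z+(S_{00}-S_{zz})\,\bm\sigma\cdot\hat{\bm k}'\big].
\label{S:Gamma}
\end{equation}
To leading order, the dressed current $J_i$ obeys
\begin{equation}
G^{\rm R}J_iG^{\rm A}=\pi\ell\,\hat k_i\,\delta(1-k)\,|\theta\rangle\langle\theta|,\qquad
J_i=\sigma_i+\tfrac{\ell}{2}\langle\mathcal D\,\hat k_i'\rangle_{\theta'} .
\end{equation}
Projecting on $|\theta\rangle$ gives $\ell W_0/2=1+\ell W_1/2$. Hence $\ell=2/\Omega$ and $\sigma_{xx}=\ell/4$.

Let $\mathcal PX=G^{\rm R}XG^{\rm A}$, and let $\mathcal S$ denote one impurity rung. The rung is symmetric under the pairing $\int_{\bm k}\tr XY$. The ladder $\mathcal X=\mathcal P(1-\mathcal S\mathcal P)^{-1}$ thus satisfies
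\begin{equation}
\mathcal X-\mathcal X^T=(1-\mathcal P^T\mathcal S)^{-1}(\mathcal P-\mathcal P^T)(1-\mathcal S\mathcal P)^{-1},
\end{equation}
which means that $\sigma_{\rm H}^{\rm nc}=\frac12\int_{\bm k}\tr[J_xG^{\rm R}J_yG^{\rm A}-J_yG^{\rm R}J_xG^{\rm A}]$.

In the band basis $|+\rangle=|\theta\rangle$, $|-\rangle=\sigma_z|\theta\rangle$, block inversion near $k=1$ gives
\begin{equation}
G^{\rm R}\simeq\frac{\big(|+\rangle-\frac i2\hat\Gamma_{-+}|-\rangle\big)\big(\langle+|-\frac i2\hat\Gamma_{+-}\langle-|\big)}{1-k+i\hat\Gamma_{++}}+\tfrac12|-\rangle\langle-| .
\end{equation}
The purely intraband term drops out on antisymmetrization. Integrating the remaining terms over $k$ and using $J_{i,++}=\ell\hat k_i\hat\Gamma_{++}$, we obtain
\begin{equation}
\sigma^{\rm nc}_{\rm H}=\tfrac12\big\langle\im\big[J_{x,-+}J_{y,+-}-\ell\hat k_yJ_{x,-+}\hat\Gamma_{+-}-\ell\hat k_x\hat\Gamma_{-+}J_{y,+-}\big]\big\rangle
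=\tfrac12\langle\im Y_{x,-+}Y_{y,+-}\rangle,
\end{equation}
where $Y_i=J_i-\ell\hat k_i\hat\Gamma$. The integrand is rotation invariant. At $\theta=0$,
\begin{equation}
Y_{x,-+}=-\ell\langle tS_{0z}\rangle,\qquad
Y_{y,+-}=i\big[1+\ell\langle t(1-t)(S_{00}-S_{zz})\rangle\big]=i\ell\big(\Omega-\langle tS_{zz}\rangle\big).
\end{equation}
Therefore
\begin{equation}
\sigma^{\rm nc}_{\rm H}=-\frac{\ell^2}{2}\langle tS_{0z}\rangle\big(\Omega-\langle tS_{zz}\rangle\big).
\label{S:nc}
\end{equation}

\subsection{Third-cumulant and crossed diagrams}

An irreducible block $I_{12}$ between dressed currents at $\theta_1$ and $\theta_2$ adds $(\ell^2/8)\langle\sin(\theta_2-\theta_1)I_{12}\rangle$ to $\sigma_{\rm H}$. For the third cumulant,
\begin{equation}
I_{12}=2\re\int_{\bm k_3}\overline{\langle\theta_1|\hat fG^{\rm R}(\bm k_3)\hat f|\theta_2\rangle\,U_{21}} .
\end{equation}
The principal-value part is symmetric in $1$ and $2$, and the on-shell part equals $-\langle\im\mathcal M\rangle_{\theta_3}$. Symmetrizing cyclically gives
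\begin{equation}
\sigma^{(3)}_{\rm H}=\frac{\ell^2}{24}\langle\Delta\im\mathcal M\rangle .
\label{S:third}
\end{equation}

Each crossed diagram has two internal Green's functions besides the dressed currents. Exchanging the currents conjugates the spinor trace, so only the imaginary part of the product of the two denominators survives. One internal momentum is then on the Fermi circle, and the other is integrated as a principal value. Label the three on-shell momenta $\bm k_{1,2,3}$ so that the fourth is $\bm k_4=\bm k_1+\bm k_3-\bm k_2$. Put $\varphi=\theta_1-\theta_2$, $\varphi'=\theta_2-\theta_3$, and $\Phi=\varphi+\varphi'$. A prime on a function means evaluation at $\varphi'$.

With $N_p=1+\bm\sigma\cdot\bm k_p$, all crossed diagrams contain the same loop,
\begin{equation}
\mathcal L=\frac{Z}{8(1-k_4^2)},\qquad
Z=\sum_{\mu,\mu',\rho,\rho'\in\{\up,\dn\}}S_{\mu\mu'}S'_{\rho\rho'}\,(N_1)_{\rho'\mu}(N_2)_{\mu\rho}(N_3)_{\rho\mu'}(N_4)_{\mu'\rho'} .
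\end{equation}
The currents sit at $(3,1)$ in the X diagram and at $(1,2)$ or $(2,3)$ in the $\Psi$ diagrams. Their angular weights add up to $\Delta$, so $\sigma_{\rm H}^{\rm cr}=(\ell^2/8)\langle\Delta\im\mathcal L\rangle$.

Set $\theta_2=0$, $z_1=e^{i\varphi}$, $z_3=e^{-i\varphi'}$, $z_4=z_1+z_3-1$, and $y=\sin\frac\varphi2\sin\frac{\varphi'}2$. Then
\begin{equation}
1-k_4^2=8y\cos\tfrac\Phi2,\qquad \Delta=4y\sin\tfrac\Phi2 .
\end{equation}
In $Z$, the coefficients of $S_{\up\up}S'_{\dn\dn}$, $S_{\up\up}S'_{\up\dn}$, and $S_{\up\dn}S'_{\up\up}$ are $z_1z_3\bar z_4$, $z_1\bar z_4+z_3$, and $\bar z_3z_4+\bar z_1$. Their imaginary parts are $-4y\sin\frac{\varphi-\varphi'}2$, $-4y\sin\frac\Phi2$, and $-4y\sin\frac\Phi2$. Reversing all spins conjugates a coefficient, and the other coefficients are real. With $\bar S=S_{00}+S_{zz}$, this gives
\begin{equation}
\Delta\im\mathcal L=-y\tan\tfrac\Phi2\Big[(S_{0z}\bar S'-\bar SS'_{0z})\sin\tfrac{\varphi-\varphi'}2+(S_{0z}S'_{\up\dn}+S_{\up\dn}S'_{0z})\sin\tfrac\Phi2\Big].
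\end{equation}

The spectra are even in the angle, so we average over the sign of $\varphi'$:
\begin{equation}
y\tan\tfrac\Phi2\sin\tfrac{\varphi-\varphi'}2\to\frac{tt'(t-t')}{1-t-t'},\qquad
y\tan\tfrac\Phi2\sin\tfrac\Phi2\to\frac{tt'(2-t-t')}{1-t-t'} .
\end{equation}
Using the symmetry between $\varphi$ and $\varphi'$, and taking principal values, we find
\begin{align}
\sigma_{\rm H}^{\rm cr}&=-\frac{\ell^2}{2}\left\langle\frac{tt'S_{0z}\,[(1-t')S'_{00}-(1-t)S'_{zz}]}{1-t-t'}\right\rangle\nonumber\\
&=-\frac{\ell^2}{2}\left[\left\langle\frac{t(1-t)S_{0z}\re C'}{1-t-t'}\right\rangle-\langle tS_{0z}\rangle\langle(1-t)S_{00}\rangle\right].
\label{S:cr}
\end{align}

\subsection{Sum of the diagrams}

The factorized terms of Eqs.~\eqref{S:nc} and \eqref{S:cr} combine through $\Omega-\langle tS_{zz}+(1-t)S_{00}\rangle=-W_1$. For the remaining averages we use $t(1-t)S_{0z}=\frac14\sin\varphi\im C$ and $1-t-t'=\frac12(\cos\varphi+\cos\varphi')$, together with the standard integrals, valid for $n\ge1$,
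\begin{equation}
\left\langle\frac{\cos n\varphi'}{\cos\varphi+\cos\varphi'}\right\rangle_{\varphi'}=(-1)^{n+1}\frac{\sin n\varphi}{\sin\varphi},\qquad
\left\langle\tan\tfrac\varphi2\,\sin n\varphi\right\rangle=(-1)^{n+1}.
\end{equation}
The first integral vanishes for $n=0$. It follows that
\begin{equation}
\left\langle\frac{t(1-t)S_{0z}\re C'}{1-t-t'}\right\rangle=-\frac14\sum_{n\ge1}(-1)^n(c_n^2-c_{-n}^2),\qquad
\langle tS_{0z}\rangle=-\frac12\sum_{n\ge1}(-1)^n(c_n-c_{-n}).
\end{equation}
Thus
\begin{equation}
\sigma^{\rm nc}_{\rm H}+\sigma_{\rm H}^{\rm cr}=\frac{\ell^2}{8}\sum_{n\ge1}(-1)^n(c_n-c_{-n})(c_n+c_{-n}-2W_1).
\label{S:sum}
\end{equation}
Adding Eq.~\eqref{S:third} and inserting $\ell=2/\Omega$ gives Eq.~\eqref{eq:closed}.

\subsection{Comparison with earlier results}

For constant spectra, Eq.~\eqref{S:sum} equals $-8S_{0z}S_{zz}/(S_{00}+3S_{zz})^2$, in agreement with Eq.~(2a) of Ref.~\cite{Keser}. For a scalar potential, $f_0:f_z=\epsilon:m$, the noncrossing, X, and $\Psi$ terms reduce to Eqs.~(27), (39), and (41) of Ref.~\cite{Ado2}. For the impurities of Ref.~\cite{IN} at $m=0$, Eqs.~\eqref{S:nc} and \eqref{S:third} reproduce the lifetime formula and the skew-scattering term of that paper.

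\section{Hall conductivity at fixed lifetimes}

By Eq.~\eqref{S:Gamma}, the decay rates at $m=0$ are proportional to $\langle S_{\up\up}\rangle$ and $\langle S_{\dn\dn}\rangle$. For the spectra \eqref{eq:common}, $\hat\Gamma$ depends only on $s_0$ and $s_1$. We also have
\begin{gather}
W_0=\tfrac12(s_0+\chi s_1),\qquad W_1=\tfrac12s_1+\tfrac\chi4(s_0+s_2),\\
c_n-c_{-n}=\frac{\gamma}{2\Gamma}(s_{n-1}-s_{n+1}),\qquad c_n+c_{-n}=\chi s_n+\tfrac12(s_{n-1}+s_{n+1}).
\end{gather}
Two of the sums in Eq.~\eqref{S:sum} telescope:
\begin{equation}
\sum_{n\ge1}(-1)^n(s_{n-1}^p-s_{n+1}^p)=s_1^p-s_0^p\qquad(p=1,2).
\end{equation}
The third is $\sum_{n\ge1}(-1)^ns_n(s_{n-1}-s_{n+1})=-s_0s_1-2\sum_{n\ge1}(-1)^ns_ns_{n+1}$. Substitution gives Eq.~\eqref{eq:life}. When $u_\up\propto u_\dn$, this special case also follows by combining Ref.~\cite{Ado2} with the rescaling of Ref.~\cite{Keser}. Both $\sigma_{xx}$ and $\sigma_{\rm H}^{\rm nc}$ involve only $s_0$, $s_1$, and $s_2$.

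To find the range of $R$, choose $s_1=s_2=0$ and $s_n=\frac15s_0\,p^n\cos n\varphi_0$ for $n\ge3$, with $0\le p<1$. Then
\begin{equation}
S/s_0=1+\tfrac15\big[P(\varphi)-1-2p\cos\varphi_0\cos\varphi-2p^2\cos2\varphi_0\cos2\varphi\big],
\end{equation}
where $P>0$ is the mean of two Poisson kernels centered at $\pm\varphi_0$. The bracket exceeds $-5$, so $S>0$. The function $S$ is analytic in $\cos\varphi$ and extends to a smooth non-negative spectrum for $q>2k_F$.

Summing the geometric series, with $z=pe^{i\varphi_0}$, gives
\begin{equation}
R=-\frac1{50}\left[\frac{p^7\cos\varphi_0}{1+p^2}+\re\frac{z^7}{1+z^2}\right]
\;\xrightarrow{\;p\to1\;}\;-\frac1{100}\left[\cos\varphi_0+\frac{\cos6\varphi_0}{\cos\varphi_0}\right].
\end{equation}
The limit diverges with opposite signs on the two sides of $\varphi_0=\pi/2$. Thus $R$ is continuous and unbounded in both directions on a connected parameter set, and it takes every real value. The limit $\alpha\to0$ is taken at a fixed shape of the spectrum.

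The example with equal lifetimes has $S_{00}=s_0$, $S_{zz}=s_0/9$, and $S_{0z}=\frac13s_0\cos\varphi$, so that $S_{0z}^2\le S_{00}S_{zz}$. Here $\Omega=s_0/3$, $W_1=2s_0/9$, $c_1=c_{-1}$, and $c_{\pm2}=\pm s_0/12$, and the higher harmonics vanish. Equation~\eqref{S:sum} gives $\sigma_{\rm H}=-1/3$.

\section{Consistency of the two results}

We apply Eq.~\eqref{eq:map} with $\kappa=1$, $a=1-f_\up$, and $b=1-f_\dn$. To second order,
\begin{equation}
\tilde f_\up=-f_\dn-f_\dn^2,\qquad
\tilde f_\dn=f_\up+2f_\dn+\nabla^2f_\dn-2f_\up f_\dn-f_\dn^2+(\nabla f_\dn)^2 .
\end{equation}
The means of the quadratic terms shift $\epsilon$ and $m$ by $O(\alpha)$ and can be dropped. Since $q^2=2-2\cos\varphi$, the linear terms give $\tilde U_{12}=e^{-i\varphi}U_{12}$. Hence $\tilde W=W$ and $\tilde c_n=c_{n+2}$. With $F_n=c_n(c_n-2W_1)$, the sum in Eq.~\eqref{eq:closed} changes by
\begin{equation}
\sum_n(-1)^n[\sgn(n-2)-\sgn(n)]F_n=-F_0+2F_1-F_2 .
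\label{S:d1}
\end{equation}

The linear terms leave $\mathcal M$ unchanged. The quadratic terms add three cyclic copies of $\mathcal T=\overline{\tilde U_{12}\tilde U_{23}\tilde U^{(2)}_{31}}$, where $\tilde U^{(2)}$ is the amplitude of the quadratic part. Define $\beta_\mu=\frac12(S_{\up\mu}+S_{\dn\mu}e^{-i\varphi})$. Contracting the fields in pairs gives
\begin{equation}
-\mathcal T=\beta_\dn\beta_\dn'\,(e^{-i\Phi}+1+\bm q\cdot\bm q')+\beta_\up\beta'_\dn+\beta_\dn\beta'_\up,\qquad
\bm q\cdot\bm q'=\cos\varphi+\cos\varphi'-1-\cos\Phi .
\end{equation}
Let $E=e^{-i\varphi}C$. Equation~\eqref{eq:WC} implies $\beta_\up+\beta_\dn\cos\varphi=E+W$ and $\beta_\dn\sin\varphi=i(E-W)$. Therefore
\begin{equation}
-\mathcal T=(E+W)\beta'_\dn+(E-W)\beta'_\dn\cos\varphi'+(\varphi\leftrightarrow\varphi').
\end{equation}
Because $\Delta=2t'\sin\varphi+2t\sin\varphi'$, all averages factorize. With $d_\pm=(c_2\pm c_0)/2$, we have $\langle E\rangle=c_1$, $\langle E\cos\varphi\rangle=d_+$, and $\langle E\sin\varphi\rangle=id_-$. Then
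\begin{align}
\langle\Delta\im\mathcal T\rangle&=-2\big[-d_-^2+(c_1-W_0)(c_1-d_++\Omega)+(d_+-W_1)(c_1-d_+-\Omega)\big]\nonumber\\
&=F_0-2F_1+F_2+2\Omega^2 .
\label{S:d2}
\end{align}
The bracket in Eq.~\eqref{eq:closed} changes by the sum of Eqs.~\eqref{S:d1} and \eqref{S:d2}, which is $2\Omega^2$. Hence $\tilde\sigma_{\rm H}=\sigma_{\rm H}+1$ and $\tilde\sigma_{xx}=\sigma_{xx}$ at leading order for arbitrary spectra, as Eq.~\eqref{eq:shift} requires.

\end{document}
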